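\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,bm}
\newcommand{\eV}{\,{\rm eV}}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\cm}{\,{\rm cm}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}

\begin{document}

\title{Reflectionless multilayer haloscopes for axion and hidden photon dark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multilayer optical haloscopes convert light bosonic dark matter into a collimated beam of photons. In existing designs, every interface that emits also reflects. This limits a stack to a fractional mass range of about $30\%$, and makes the response of disordered stacks erratic. We show that emission can be separated from reflection. Birefringent layers, rotated relative to each other about their common normal, can be exactly reflectionless along that normal for all layer thicknesses. They still convert dark photons, and axions in a normal magnetic field, and we obtain the emitted power in closed form. One chirped, mirror-backed stack has a flat response over a mass range of our choosing, with $\pi^2/8$ times the axion signal of ideal half-wave stacks of the same total volume and refractive indices. A crystal with twin planes at entirely random positions covers a decade in mass with $52$--$90\%$ of that half-wave signal, and its spectrum becomes smoother as it gets thicker. The signal remains collimated, and grows linearly with thickness up to the absorption length. Suitable large targets have yet to be made.
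\end{abstract}

\maketitle

\section{Introduction}

Axions and dark photons are among the simplest candidates for the dark matter (DM) of the universe. If either is light, it acts in the laboratory as a classical field oscillating at its mass $m$, and can be detected by converting it to photons. The DM moves slowly, with $v\sim10^{-3}$, so the target has to supply nearly all of the photon's momentum. Dielectric haloscopes do this using interfaces spaced on the scale of a wavelength~\cite{madmax,millar}.

Baryakhtar, Huang and Lasenby (BHL)~\cite{bhl} extended this technique to masses of $0.1$--$10\eV$, using thin films whose collimated emission is focused onto a photon counter. Prototypes have since set limits on dark photons~\cite{lampost,mudhi,spectra}. A half-wave stack of $N$ periods covers a fractional mass range $\sim1/N$, and needs thicknesses accurate to $\sim1/\sqrt{2N}$. The largest setup in~\cite{bhl} therefore calls for about 4000 stacks per $e$-fold in mass. BHL found that chirping the layers widens the range only to about $30\%$, with a spiky response that a mirror makes worse. They also found that random thicknesses give narrow peaks at unpredictable masses.

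Later broadband proposals give up either volume or collimation. Dish antennas~\cite{dish,bread} can be focused, but use a single surface. The DPHaSE proposal~\cite{dphase} fills a volume with dielectric powder, having set aside disordered stacks for the reason above. Its signal is diffuse, and calls for large sensors.

In this work, we show that a single static target can be broadband, thick and collimated, with no requirement on its layer thicknesses. In an anisotropic layer, reflection depends on the transverse block of the inverse permittivity. Conversion in a magnetic field \emph{normal} to the layers depends on the off-diagonal block. We hold the first fixed and modulate the second. The emission amplitude is then exactly the Fourier transform of the layer pattern, with no multiple scattering, bandgaps or localization.

Two of our ingredients are known from other settings. Zhang, Fluegel and Mascarenhas~\cite{zhang} showed that the boundary between two twins of a birefringent crystal does not reflect (see also~\cite{liu}). Shaping a conversion spectrum by periodic, chirped or random reversals of a coupling is the quasi-phase-matching of nonlinear optics~\cite{armstrong,arbore,randomqpm}, and modulated magnetic fields play the same role for axions~\cite{sikivie,orpheus,amr}. To our knowledge, it has not been noticed that a twin boundary converts DM, or that this removes the limitations of multilayer haloscopes described above.

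Section~\ref{sec:theory} develops the theory. Section~\ref{sec:setup} collects the results, and applies them to an illustrative experiment. In Section~\ref{sec:discussion}, we compare with other proposals and discuss what remains open.

\section{Reflectionless multilayers}
\label{sec:theory}

\subsection{Axion conversion in anisotropic layers}

We use natural units, and consider a non-magnetic target with a local permittivity tensor $\epsilon(z)$. It has area $A$, occupies $0<z<L$, and has volume $V=AL$. Until Section~\ref{sec:tol}, we take $\epsilon$ to be real and symmetric. For an axion with coupling $ga\,\bm E\cdot\bm B$, in a static background field $\bm B_0$, the Maxwell equations are~\cite{sikivie,millar}
\begin{gather}
\nabla\times\bm H=\partial_t\bm\DD,\qquad \nabla\times\bm E=-\partial_t\bm H,\nonumber\\
\bm\DD\equiv\epsilon\bm E+ga\bm B_0 .
\label{eq:maxwell}
\end{gather}
We split the inverse permittivity into parts transverse and normal to the layers,
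\begin{equation}
\eta\equiv\epsilon^{-1}=\begin{pmatrix}\eta_\perp&\bm w\\ \bm w^T&\eta_{zz}\end{pmatrix}.
\end{equation}
The two-component vector $\bm w$ is non-zero when the principal axes are tilted away from the normal.

Take $\bm B_0=B_0\hat{\bm z}$, and begin with a DM wave travelling along $z$, so that $gaB_0=\EE e^{-i\omega t}$ with $\EE=E_0e^{ipz}$. Here $\omega\simeq m$, $p=mv_z$, and $E_0^2=2g^2B_0^2\rho/m^2$ for DM density $\rho$. The Maxwell equations give $\DD_z=0$ and $\bm E_\perp''=-\omega^2\bm\DD_\perp$, where primes denote $z$ derivatives. The constitutive relation gives $\bm E_\perp=\eta_\perp\bm\DD_\perp-\bm w\EE$. Hence
\begin{equation}
\bm E_\perp''+\omega^2\eta_\perp^{-1}\bm E_\perp=-\omega^2\eta_\perp^{-1}\bm w\,\EE ,
\label{eq:wave}
\end{equation}
with $\bm E_\perp$ and $\bm E_\perp'$ continuous. Free propagation involves only $\eta_\perp(z)$, while the source is proportional to $\bm w(z)$.

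For comparison, a field parallel to the layers would put $-\omega^2ga\bm B_0$ on the right-hand side. The uniform response $-ga\,\eta_\perp\bm B_0$ then radiates only where $\eta_\perp$ changes, which is where light is reflected. This link is quantitative. We define the boost factor
\begin{equation}
\beta^2\equiv P/P_0,\qquad P_0\equiv g^2B_0^2\rho A/m^2 ,
\end{equation}
where $P$ is the emitted power, and $P_0$ is that from a mirror parallel to the field. An interface between isotropic media with indices $n_1,n_2$ and reflectance $R$ has~\cite{millar,bhl}
\begin{equation}
\beta^2=\Big(\frac1{n_1}+\frac1{n_2}\Big)\Big(\frac1{n_1}-\frac1{n_2}\Big)^2=R\Big(\frac1{n_1}+\frac1{n_2}\Big)^3 ,
\label{eq:iso}
\end{equation}
which is at most $8R$. In a stack with random phases, the mass-averaged boost is the sum of these terms~\cite{bhl}, and the transmittance obeys $\langle\ln T\rangle=\sum_i\ln(1-R_i)$~\cite{berry}. A random isotropic stack with a mean boost of $10^3$ thus has $\langle\ln T\rangle\le-125$.

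\subsubsection{Twinned and twisted stacks}

There are two simple ways to vary $\bm w$ at fixed $\eta_\perp$, each using a single material.

A \emph{twinned} stack consists of layers rotated by $180^\circ$ about $z$ relative to their neighbors. This rotation leaves $\eta_\perp$ unchanged and reverses $\bm w$, for any material and at every frequency. Taking $y$ to be a principal axis, we have
\begin{equation}
\bm w=w_0\,s(z)\,\hat{\bm x},\quad s=\pm1,\quad \eta_\perp={\rm diag}(n^{-2},n_y^{-2}).
\end{equation}
Mirror twins of a crystal, joined along their twin plane, have the same optical structure.

A \emph{twisted} stack uses a biaxial material with an optic axis along $z$. By the definition of an optic axis, $\eta_\perp$ is then $n^{-2}$ times the identity. The material can be rotated about $z$ by any angle $\phi(z)$, giving
\begin{equation}
\bm w=w_0\,(\cos\phi(z),\,\sin\phi(z)).
\end{equation}

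We take the outer faces to be antireflection coated, which we model by continuing $\eta_\perp$ outside the stack with $\bm w=0$. In both cases, equation~\ref{eq:wave} becomes $\bm E_\perp''+k^2\bm E_\perp=-k^2\bm w\EE$, with constant $k=n\omega$. Light travelling along $z$ sees a uniform medium. The outgoing solution is
\begin{equation}
\bm E_\perp(z)=\frac{ikE_0}{2}\int_0^Ldz'\,e^{ik|z-z'|}\,e^{ipz'}\bm w(z').
\label{eq:sol}
\end{equation}
The energy flux is $n|\bm E_\perp|^2/2$. Adding the emission from both faces, and averaging over DM momenta, we obtain
\begin{equation}
\beta^2=\frac{nk^2}{4}\Big\langle|\tilde{\bm w}(k-p)|^2+|\tilde{\bm w}(k+p)|^2\Big\rangle_p ,
\label{eq:main}
\end{equation}
where $\tilde{\bm w}(q)=\int_0^Ldz\,e^{-iqz}\bm w(z)$. No expansion in the birefringence has been made, and the result holds for any number of layers of any thicknesses. As a check, the uniform response $-\bm w\EE$ jumps by $2w_0E_0$ at one twin plane. The impedances on the two sides are equal, so a wave of amplitude $w_0E_0$ leaves in each direction. This gives $\beta^2=2nw_0^2$, as does equation~\ref{eq:main}.

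If the stack is instead backed by a mirror at $z=0$, then subtracting the image source gives
\begin{equation}
\beta^2=nk^2\Big\langle\Big|\int_0^Ldz\,e^{ipz}\,\bm w(z)\sin kz\Big|^2\Big\rangle_p .
\label{eq:mirror}
\end{equation}

The source in equation~\ref{eq:wave} is the same as that for a uniform dielectric in a transverse magnetic field $n^2B_0\bm w(z)$. The stack therefore acts as a magnetic undulator, whose period can be as short as a micron. It is useful to define
\begin{equation}
f\equiv\bm w\cdot\eta_\perp^{-1}\bm w=n^2w_0^2 ,
\end{equation}
which will set the conversion rate per unit volume.

\subsubsection{DM velocity distribution}
\label{sec:vel}

Equation~\ref{eq:main} treats $v_z$ exactly. A transverse velocity $\bm u$ tilts the emitted beam by an angle $\sim u$, as in any planar haloscope. It also spoils the reflectionless property slightly. Since we will consider very thick stacks, we calculate this effect to leading order in $u$.

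We use the variables $\bm e=\bm E_\perp$ and $\bm h=\bm H_\perp\times\hat{\bm z}$~\cite{berreman}, and write $\bm b=\eta_\perp^{-1}\bm w$. For fields proportional to $e^{i\omega\bm u\cdot\bm x}$, equation~\ref{eq:maxwell} gives $\DD_z=-\bm u\cdot\bm h$, $\bm e'=i\omega(\bm h+\bm uE_z)$ and $\bm h'=i\omega\bm\DD_\perp+\OO(u^2)$. Using $\eta_{zz}-\bm w\cdot\bm b=1/\epsilon_{zz}$, the constitutive relation becomes
\begin{align}
\bm\DD_\perp&=\eta_\perp^{-1}\bm e+\bm b\,(\bm u\cdot\bm h+\EE),\nonumber\\
E_z&=\bm b\cdot\bm e-(\bm u\cdot\bm h+\EE)/\epsilon_{zz}.
\end{align}
Therefore, to first order in $u$,
\begin{align}
\bm e'&=i\omega\big[\bm h+\bm u\,(\bm b\cdot\bm e)-\bm u\,\EE/\epsilon_{zz}\big],\nonumber\\
\bm h'&=i\omega\big[\eta_\perp^{-1}\bm e+\bm b\,(\bm u\cdot\bm h)+\bm b\,\EE\big].
\label{eq:oblique}
\end{align}
The omitted $\OO(u^2)$ terms have $z$-independent coefficients, so they shift the wavenumbers without reflecting. The source $\bm u\EE/\epsilon_{zz}$ is also unmodulated, and radiates only from the outer faces.

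In a twinned stack, the $u_x$ terms multiply $e_x$ and $h_x$ by the common phase $e^{i\vartheta}$, where $\vartheta=\omega u_x\int^zb_x\,dz'$. They cause no reflection, in agreement with~\cite{zhang}. The $u_y$ terms mix the polarizations. For the flux-normalized amplitudes $c_\pm=(\sqrt{n_y}\,e_y\pm h_y/\sqrt{n_y})/2$, we have
\begin{equation}
c_\pm'=\pm i\omega n_yc_\pm+\tfrac i2\,\omega u_y\sqrt{n_y}\,b_xe_x .
\end{equation}
Inserting the unit-flux wave $e_x=e^{ikz}/\sqrt n$, the probabilities for forward ($+$) and backward ($-$) scattering are
\begin{equation}
{\cal P}_\pm=\tfrac14\,u_y^2\,\omega^2n^3n_y\,\big|\tilde{\bm w}\big((n\mp n_y)\omega\big)\big|^2 .
\label{eq:scatt}
\end{equation}
Comparing with equation~\ref{eq:main}, ${\cal P}_-\simeq nu_y^2\beta^2(2m)/8$ for $n_y\simeq n$. Backscattering is therefore small until the boost approaches $v^{-2}\sim10^6$. Forward scattering only changes the polarization of the signal. For a twisted stack, equation~\ref{eq:oblique} gives amplitudes of the same form, $\sim u\omega\tilde{\bm b}(q)$ with $q=0,\pm2k$. We set $u=0$ below, and check the size of these corrections in Section~\ref{sec:sens}.

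\subsection{Dark photon conversion}

A dark photon with kinetic mixing $\kappa$ and dark electric field $\bm E'$ is described by the replacement $ga\bm B_0\to\kappa\bm E'$~\cite{bhl}. The transverse part of $\bm E'$ radiates only from the outer faces, since $\eta_\perp$ is uniform. The normal part converts throughout the stack. Averaging over polarizations, our axion formulae apply with
\begin{equation}
g^2B_0^2/m^2\to\kappa^2/3 .
\label{eq:dp}
\end{equation}
The corresponding factor for isotropic layers is $2/3$. The power ratios that we quote relative to half-wave stacks are for axions, and should be halved for dark photons.

\subsection{Frequency-averaged power absorption}

Since $\bm w$ is real, Parseval's theorem gives $\int_0^\infty dq\,|\tilde{\bm w}|^2=\pi w_0^2L$. Neglecting dispersion and $\OO(v^2)$ corrections, equation~\ref{eq:main} then gives
\begin{equation}
\int_0^\infty dm\,P=\frac\pi2\,f\,g^2B_0^2\rho V
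\label{eq:sum}
\end{equation}
for every layer pattern. Lasenby~\cite{lasenby} showed that this integral is at most $\frac\pi2g^2B_0^2\rho V$ for a passive target in a static field, so $f$ is the fraction of that limit which we attain.

Let $n_1$ and $n_2$ be the smallest and largest principal indices, and write $\eta_i=n_i^{-2}$. The matrix $\epsilon(\eta_1-\eta)(\eta-\eta_2)$ is positive semidefinite. Its $zz$ element gives $\eta_{zz}\le\eta_1+\eta_2-\eta_1\eta_2\epsilon_{zz}$. Since $f=\eta_{zz}-1/\epsilon_{zz}$,
\begin{equation}
f\le\eta_1+\eta_2-\eta_1\eta_2\epsilon_{zz}-\frac1{\epsilon_{zz}}\le\Big(\frac1{n_1}-\frac1{n_2}\Big)^2\equiv f_0 ,
\end{equation}
which is an instance of the Shisha--Mond inequality~\cite{shisha}. The bound can be attained. Put the $n_1$ and $n_2$ axes in the $xz$ plane, with the $n_2$ axis at an angle $\theta$ to $z$. Then $n^{-2}=\eta_1\cos^2\theta+\eta_2\sin^2\theta$, and
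\begin{equation}
f=n^2(\eta_1-n^{-2})(n^{-2}-\eta_2).
\label{eq:f}
\end{equation}
This equals $f_0$ when $\tan^2\theta=n_2/n_1$, for which $n=\sqrt{n_1n_2}$. A twinned stack of any birefringent material can be cut in this way. A twisted stack must have $n$ equal to the middle principal index, and attains $f_0$ when that index is $\sqrt{n_1n_2}$.

For a half-wave stack of isotropic layers with indices $n_1$ and $n_2$, the result of~\cite{bhl}, integrated over the fundamental peak, is
\begin{equation}
\int dm\,P_{\rm hw}=\frac4\pi\,f_0\,g^2B_0^2\rho V .
\label{eq:hw}
\end{equation}
The same combination $f_0$ appears, so eliminating reflection costs no power at given indices. It remains to place the weight in equation~\ref{eq:sum} at the masses of interest.

\subsection{Chirped stacks}
\label{sec:chirp}

To cover $m_1<m<m_2$, set $k_i=nm_i$, and take a twisted stack with
\begin{equation}
\phi(z)=k_1z+\tfrac12\gamma z^2,\qquad\gamma=(k_2-k_1)/L .
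\end{equation}
We place it on a mirror, and define $J(q)=\int_0^Ldz\,e^{i(\phi-qz)}$. The circular components of $\bm w$ are $w_0e^{\pm i\phi}/\sqrt2$, so equation~\ref{eq:mirror} becomes
\begin{equation}
\beta^2=\frac{nk^2w_0^2}{8}\sum_\pm\Big\langle\big|J(k\pm p)-J(-k\pm p)\big|^2\Big\rangle_p .
\label{eq:chirp}
\end{equation}

Completing the square, $J(q)$ equals, up to a phase, the integral of $e^{i\gamma\zeta^2/2}$ from $\zeta=(k_1-q)/\gamma$ to $(k_2-q)/\gamma$. The integral over the whole line has modulus $\sqrt{2\pi/\gamma}$. For $Y>0$, the tails obey
\begin{equation}
\Big|\int_Y^\infty d\zeta\,e^{i\gamma\zeta^2/2}\Big|=\Big|\int_{Y^2/2}^\infty\frac{dt\,e^{i\gamma t}}{\sqrt{2t}}\Big|\le\frac1{\gamma Y},
\label{eq:tail}
\end{equation}
as follows by rotating the contour onto the line ${\rm Re}\,t=Y^2/2$. For $q=k\pm p$ between $k_1$ and $k_2$, we therefore have
\begin{equation}
\Big|\,|J(q)|-\sqrt{2\pi/\gamma}\,\Big|\le\frac1{q-k_1}+\frac1{k_2-q}.
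\label{eq:Jbound}
\end{equation}
The other term in equation~\ref{eq:chirp}, at $q'=-k\pm p<0$, is a difference of two tails. It is bounded by $(k_1-q')^{-1}+(k_2-q')^{-1}$, which is less than the right-hand side of equation~\ref{eq:Jbound} for $|p|<k_1$. Combining these bounds, with $\Delta m=m_2-m_1$,
\begin{equation}
P=\frac\pi2\,\frac{fg^2B_0^2\rho V}{\Delta m}\,(1+\delta)^2,\quad
|\delta|\le\frac{1}{\pi\tau(1-\tau)\sqrt{\cal N}} .
\label{eq:flat}
\end{equation}
Here ${\cal N}=(k_2-k_1)L/2\pi$, and $\tau=(k\pm p-k_1)/(k_2-k_1)$ is the fractional position in the band, evaluated at the least favorable DM momentum.

Equation~\ref{eq:flat} holds at each mass, with no averaging over $m$. For ${\cal N}=10^5$, the power is flat to better than $5\%$ over $0.05<\tau<0.95$, whatever the width of the band. As ${\cal N}$ increases, all of the weight in equation~\ref{eq:sum} falls within the band. For $f=f_0$, the signal is then $\pi^2/8$ times that from ideal half-wave stacks of the same total volume, all running at once.

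The mirror produces no troughs for a simple reason. The two waves emitted at a given depth are circularly polarized, and the reflected one returns with polarization orthogonal to the direct one.

A twinned stack can be chirped by taking
\begin{equation}
s(z)={\rm sgn}\sin\phi=\frac2{i\pi}\sum_{j\ {\rm odd}}\frac{e^{ij\phi}}{j},
\end{equation}
where $j$ takes both signs. If $m_2<3m_1$, only the $j=1$ term has a stationary point for $q$ in the band. By equation~\ref{eq:tail}, the others contribute to $\tilde s(q)$ at most $\frac2{\pi|j|}(|jk_1-q|^{-1}+|jk_2-q|^{-1})$ each. Their sum converges, and is independent of $L$. Equation~\ref{eq:main} then gives
\begin{equation}
P=\frac4\pi\,\frac{fg^2B_0^2\rho V}{\Delta m}\Big[1+\OO({\cal N}^{-1/2})\Big]
\label{eq:twinchirp}
\end{equation}
in the interior of the band. This matches the half-wave value, smoothly, over a factor of three in mass. To collect both beams at one face, we can use a reflector that exchanges the $x$ and $y$ polarizations, such as a roof mirror at $45^\circ$. The returning beam crosses the stack without reflecting or interfering with the direct one.

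\subsection{Random stacks}
\label{sec:random}

We now give up all control of the layer thicknesses, and let the twin planes form a Poisson process with mean spacing $2d$. The correlation function of $s$, and its Fourier transform, are
\begin{equation}
G(\zeta)=e^{-|\zeta|/d},\qquad\tilde G(q)=\frac{2d}{1+q^2d^2}.
\end{equation}
Equation~\ref{eq:main} can be written as $\beta^2=\frac12nfm^2X$, where
\begin{gather}
X=\int_0^Ldz\int_0^Ldz'\,s(z)s(z')K(z-z'),\nonumber\\
K(\zeta)=C(\zeta)\cos k\zeta,\qquad C(\zeta)=\langle\cos p\zeta\rangle_p .
\end{gather}
For $L\gg d$, the mean over crystals is $\overline X=L\tilde G(k)$, up to $\OO(v^2)$ corrections. Hence
\begin{equation}
\overline{\beta^2}=f\,mL\,\frac{\xi}{1+\xi^2},\qquad\xi\equiv nmd .
\label{eq:rand}
\end{equation}
Over the decade $10^{-1/2}<\xi<10^{1/2}$, the last factor lies between $0.29$ and $0.5$. For half-wave stacks of the same total volume, spread uniformly in $\ln m$ over that decade, equation~\ref{eq:hw} gives $4/(\pi\ln10)=0.55$ in its place. The random crystal thus achieves $52$--$90\%$ of their signal.

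An experiment uses one crystal, so we also need the scatter about this mean. Consider four ordered points with gaps $\zeta_1,\zeta_2,\zeta_3$. The numbers of twin planes in disjoint intervals are independent, so the four-point function of $s$ is $G(\zeta_1)G(\zeta_3)$. Subtracting the three pairings leaves the cumulant $-2e^{-(\zeta_1+2\zeta_2+\zeta_3)/d}$. Its modulus, integrated over the gaps and summed over the $4!$ orderings, is $24d^3$. Since $|K|\le1$, it contributes at most $24d^3L$ to the variance of $X$. When $L$ is large compared to the range of $K$, the two remaining pairings contribute
\begin{equation}
2L\int\frac{dq}{2\pi}\,\tilde K(q)^2\,\tilde G(q)^2\simeq L\,\tilde G(k)^2\,\ell_c ,
\end{equation}
where $\ell_c\equiv\int_{-\infty}^\infty d\zeta\,C(\zeta)^2$. We have used the fact that $\tilde K$ is concentrated within $\sim mv$ of $q=\pm k$. For $L\gg\ell_c$, it follows that
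\begin{equation}
\frac{{\rm Var}\,\beta^2}{\big(\overline{\beta^2}\big)^2}\simeq\frac{\ell_c}{L}+r,\qquad|r|\le6(1+\xi^2)^2\,\frac dL .
\label{eq:var}
\end{equation}
This is the usual variance of a smoothed periodogram~\cite{brillinger}, with the DM velocity distribution as the smoothing window. For a Gaussian distribution with one-dimensional dispersion $\sigma_v=5.2\times10^{-4}$, and any mean velocity,
\begin{equation}
\ell_c\le\frac{\sqrt\pi}{m\sigma_v}=0.67\,{\rm mm}\,\Big(\frac{\rm eV}{m}\Big).
\end{equation}

Thicker crystals therefore have both a larger signal and a smoother spectrum. The smoothing occurs because equation~\ref{eq:main} depends on the layers only through $\tilde{\bm w}(k\pm p)$, so the $10^{-3}$ spread in DM momentum averages over its fine structure. In a random isotropic stack, the peaks are resonances at fixed photon frequencies. These are broadened only by the $10^{-6}$ spread in DM energy.

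\subsection{Tolerances}
\label{sec:tol}

Thickness errors of any size leave the stack reflectionless, and leave equation~\ref{eq:sum} unchanged. They only move power between masses. The flatness bounds of Section~\ref{sec:chirp} assume the intended pattern, while the random design has no pattern to get wrong. The twin planes must still be flat and parallel to $\sim10^{-3}$ radians, so that the beam stays collimated.

Errors in orientation do cause reflection. Tilting the axes of one layer by $\delta\theta$ changes $\eta_{xx}$ by $2w_0\delta\theta$ in magnitude, so that $|\delta n|/n=n\sqrt f\,\delta\theta$. For independent errors, and $N_t$ twin planes with random phases, the total reflectance is
\begin{equation}
R\simeq\tfrac12N_tn^2f\,\delta\theta^2 .
\label{eq:tilt}
\end{equation}
For crystallographic twins, the relative orientation is fixed by symmetry. The magnet needs no precise alignment, since a transverse field radiates only from the outer faces.

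The invariance of $\eta_\perp$ under a $180^\circ$ rotation holds for any $2\times2$ matrix. Twinned stacks are thus reflectionless even with dispersion, absorption or Faraday rotation. Twisted stacks are more delicate, since the optic axis must stay along $z$ across the band. With a power absorption coefficient $\alpha\ll k$, equation~\ref{eq:sol} holds with $k\to k+i\alpha/2$. In equation~\ref{eq:rand}, $L$ is then replaced by $(1-e^{-\alpha L})/\alpha$.

\section{Experimental Setup}
\label{sec:setup}

The setup we have in mind is a twinned crystal in the bore of a solenoid, with its twin planes perpendicular to the field. The signal leaves along the bore, and is focused onto a photon counter. For a randomly twinned crystal, equations~\ref{eq:dp} and~\ref{eq:rand} give the photon rate
\begin{equation}
\Gamma=f\rho V\,\frac{\xi}{1+\xi^2}\times
\begin{cases}g^2B_0^2/m^2&\text{(axion)}\\ \kappa^2/3&\text{(dark photon).}\end{cases}
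\label{eq:rate}
\end{equation}
Since there is no backscattering to accumulate, the target can be assembled from separate, parallel, antireflection-coated pieces.

\subsection{Dielectric materials}

\begin{table}[t]
\begin{tabular}{l|c|c|c}
&$n_1$&$n_2$&$f_0$\\ \hline
YVO$_4$ ($1.55\,\mu$m)&1.945&2.149&0.0024\\
Calcite ($0.59\,\mu$m)&1.486&1.658&0.0049\\
NaNO$_3$ ($0.59\,\mu$m)&1.336&1.587&0.014\\
Hg$_2$Cl$_2$ ($10\,\mu$m)&1.90&2.45&0.014\\
Si/vacuum laminate&1.20&2.14&0.13
\end{tabular}
\caption{Approximate principal indices of some birefringent materials at room temperature (see e.g.~\cite{weber}), and the value of $f$ at the optimal tilt. The last row is the long-wavelength limit for silicon sheets, of index 3.42, filling one third of the volume.}
\label{tab:mat}
\end{table}

Table~\ref{tab:mat} lists some values of $f_0$. The isotropic pairs considered in~\cite{bhl} have $f_0\simeq0.004$ for doped silica, $0.03$ for Si$_3$N$_4$/SiO$_2$, and $0.5$ for air/Si. Natural crystals therefore convert much less per unit volume than the best isotropic pairs. Their advantage lies in the thickness that can be used at one time.

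Reflectionless twin boundaries have been demonstrated in YVO$_4$~\cite{zhang}. Calcite twins readily under stress, and forms parallel lamellae that can be thinner than a micron~\cite{burkhard}. Its optic axis lies $26^\circ$ from their normal, for which equation~\ref{eq:f} gives $f\simeq0.003$. We do not know of a large, densely twinned crystal of optical quality, and producing one is the main experimental challenge.

\subsection{Photon detection}
\label{sec:det}

Nearly all of the signal lies within an angle $\theta_c\simeq2\times10^{-3}$ of the normal, independently of $L$. With optics of numerical aperture close to one, it can be focused onto an area $A_{\rm det}\simeq\theta_c^2A$. The detector requirements are thus the same as in~\cite{bhl}, except that the optics and coatings must be broadband.

It is instructive to compare with a diffuse target, which we treat by radiative transfer. Suppose that it emits a power $W$ per unit volume, and that photons travel a mean path $\ell_a$ before being absorbed. Even in a perfectly reflecting enclosure, the energy density is at most $W\ell_a$. The detector therefore receives at most $W\ell_aA_{\rm det}/4$. For the same detector and the same spectral shape,
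\begin{equation}
\frac{P_{\rm twinned}}{P_{\rm diffuse}}\gtrsim\frac{4fL}{\theta_c^2\ell_a}\simeq10^6\,\frac{fL}{\ell_a},
\label{eq:powder}
\end{equation}
where we have allowed the diffuse target to saturate the limit of~\cite{lasenby}. If both targets are limited by the same absorption length, the gain is of order $10^4$ for $f=0.01$. A powder can recover this by using a correspondingly larger sensor~\cite{dphase}.

The response of an actual crystal can be measured optically. By equation~\ref{eq:scatt}, the cross-polarized reflection of a beam tilted in the $yz$ plane is proportional to $|\tilde{\bm w}|^2$. A probe at frequency $\omega$ therefore calibrates the boost at $m=\omega(n+n_y)/n$.

\subsection{Sensitivity}
\label{sec:sens}

As an illustration, we take the Phase II parameters of~\cite{bhl}: $A=(30\cm)^2$, $B_0=10\,{\rm T}$, $\rho=0.3\GeV/{\rm cm}^3$, a detection efficiency of $0.9$, and a dark count rate of $10^{-5}\,{\rm Hz}$. The last of these is optimistic below about $0.2\eV$. We assume a transparent, randomly twinned target with $L=30\cm$, $f=0.01$ and $n=2$. Centering the response on $0.1$--$1\eV$ gives a mean twin spacing $2d=0.62\,\mu{\rm m}$, and $N_t\simeq5\times10^5$. In $3\times10^7\,{\rm s}$ there are 300 dark counts, so a $2\sigma$ excess over a known background requires 35 detected photons. Table~\ref{tab:reach} shows the resulting reach. It lies a factor of 4--5 below the KSVZ coupling, $g\simeq3.9\times10^{-10}(m/{\rm eV})\GeV^{-1}$, across the decade.

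\begin{table}[t]
\begin{tabular}{l|c|c|c}
$m$ (eV)&0.1&0.32&1\\ \hline
Mean boost $\overline{\beta^2}$&440&2400&4400\\
Fractional scatter, at most&0.15&0.09&0.06\\
$g$ ($10^{-11}\GeV^{-1}$)&1.0&2.3&9.7\\
$\kappa$ ($10^{-16}$)&3.3&2.5&3.3
\end{tabular}
\caption{Response and projected reach of one randomly twinned target, from equations~\ref{eq:rand}, \ref{eq:var} and~\ref{eq:rate}, for the parameters in the text.}
\label{tab:reach}
\end{table}

The corrections from Section~\ref{sec:vel} are small here. For $u^2=10^{-6}$ and $n_y\simeq n$, using $\overline{|\tilde{\bm w}|^2}=w_0^2L\tilde G$, we find ${\cal P}_-\simeq10^{-3}$ or less, and ${\cal P}_+\le0.05$. The mean-square change in $\vartheta$ over a length $\ell_c$ is below $10^{-3}$. By equation~\ref{eq:tilt}, keeping $R<0.1$ requires $\delta\theta\lesssim0.2^\circ$.

Covering the same decade with Phase II half-wave stacks takes about 9000 stacks of $N=1000$ periods, or $2\times10^7$ accurately placed interfaces. If they take turns in the same aperture, equation~\ref{eq:hw} gives a time-averaged boost of
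\begin{equation}
\frac{4Nf_0}{\ln10}\Big(\frac1{n_1}+\frac1{n_2}\Big).
\end{equation}
This is 17 for the indices of our crystal, 70 for Si$_3$N$_4$/SiO$_2$, and 1100 for air/Si. The single random target thus gives 25--250 times more axion signal photons at equal indices, and 6--60 times more than Si$_3$N$_4$/SiO$_2$. It is comparable to the full set of air/Si stacks.

A sequential scan does have less background per mass, and needs only about 3 signal photons. At the assumed dark count rate, this offsets a factor of about 12 in the ratios above. Our illustrative target therefore does not exceed the coupling reach of a complete air/Si scan. That would take a thicker or more birefringent target, or a quieter detector.

\section{Discussion}
\label{sec:discussion}

We have shown that the interfaces of a dielectric haloscope can emit without reflecting. The emitted spectrum is then the power spectrum of the layer pattern, smoothed by the DM velocities. Compared to the isotropic stacks of~\cite{bhl}, this extends the range of a single target from about $30\%$ to a decade or more. It also allows a flat response with a mirror, and makes completely disordered layers usable. At equal volume and indices, the twisted design increases the in-band axion signal by $\pi^2/8$.

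The closest later proposal is the dielectric powder of~\cite{dphase}, which is also broadband and insensitive to disorder. It is much easier to make than our targets, but couples far less efficiently to a small detector (equation~\ref{eq:powder}). In the photonic chips of~\cite{chip}, the signal from identical resonators on one waveguide stops growing beyond a DM coherence length. In a reflectionless stack, it continues to grow linearly with $L$.

Our results are theoretical. The expressions for normal DM incidence are exact for a planar, local medium, while transverse velocities are treated at leading order. The projections assume a target that has not been built, with low scattering and absorption at cryogenic temperatures. A natural first test would be to measure the oblique reflection of a small twinned calcite sample, and compare it with equation~\ref{eq:scatt}.

Artificial birefringence becomes more practical at lower frequencies. Closely spaced conducting sheets, folded into a zigzag at angles $\pm\psi$ to $z$, form a twinned stack with $n_1=1$ and $n_2\to\infty$. Equation~\ref{eq:f} then gives $f=\sin^2\psi$, which can approach the general limit of~\cite{lasenby}. Such a target would need no tuning and would work in a solenoid, so it could complement the tunable wire-grid stacks recently proposed for meV masses~\cite{caputo}. Assessing it requires a calculation of ohmic losses and of scattering at the folds, which we have not attempted.

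\begin{thebibliography}{99}
\bibitem{madmax} A.~Caldwell \emph{et al.}, Phys. Rev. Lett. {\bf 118}, 091801 (2017).
\bibitem{millar} A.~J.~Millar, G.~G.~Raffelt, J.~Redondo and F.~D.~Steffen, JCAP {\bf 01} (2017) 061.
\bibitem{bhl} M.~Baryakhtar, J.~Huang and R.~Lasenby, Phys. Rev. D {\bf 98}, 035006 (2018), arXiv:1803.11455.
\bibitem{lampost} J.~Chiles \emph{et al.}, Phys. Rev. Lett. {\bf 128}, 231802 (2022).
\bibitem{mudhi} L.~Manenti \emph{et al.}, Phys. Rev. D {\bf 105}, 052010 (2022).
\bibitem{spectra} S.~Li \emph{et al.}, arXiv:2607.03240.
\bibitem{dish} D.~Horns \emph{et al.}, JCAP {\bf 04} (2013) 016.
\bibitem{bread} J.~Liu \emph{et al.} (BREAD), Phys. Rev. Lett. {\bf 128}, 131801 (2022).
\bibitem{dphase} S.~Koppell, O.~D.~A.~R.~Bittencourt, D.~J.~Paul, J.~Huang, M.~Baryakhtar and K.~K.~Berggren, arXiv:2506.00115.
\bibitem{zhang} Y.~Zhang, B.~Fluegel and A.~Mascarenhas, Phys. Rev. Lett. {\bf 91}, 157404 (2003).
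\bibitem{liu} Z.~Liu, Z.~Lin and S.~T.~Chui, Phys. Rev. B {\bf 69}, 115402 (2004).
\bibitem{armstrong} J.~A.~Armstrong, N.~Bloembergen, J.~Ducuing and P.~S.~Pershan, Phys. Rev. {\bf 127}, 1918 (1962).
\bibitem{arbore} M.~A.~Arbore, O.~Marco and M.~M.~Fejer, Opt. Lett. {\bf 22}, 865 (1997).
\bibitem{randomqpm} M.~Baudrier-Raybaut \emph{et al.}, Nature {\bf 432}, 374 (2004).
\bibitem{sikivie} P.~Sikivie, Phys. Rev. Lett. {\bf 51}, 1415 (1983).
\bibitem{orpheus} G.~Rybka \emph{et al.}, Phys. Rev. D {\bf 91}, 011701 (2015).
\bibitem{amr} H.~Seong, C.~Sun and S.~Yun, arXiv:2308.10925.
\bibitem{berry} M.~V.~Berry and S.~Klein, Eur. J. Phys. {\bf 18}, 222 (1997).
\bibitem{berreman} D.~W.~Berreman, J. Opt. Soc. Am. {\bf 62}, 502 (1972).
\bibitem{lasenby} R.~Lasenby, Phys. Rev. D {\bf 103}, 075007 (2021), arXiv:1912.11467.
\bibitem{shisha} O.~Shisha and B.~Mond, in \emph{Inequalities} (Academic Press, 1967).
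\bibitem{brillinger} D.~R.~Brillinger, \emph{Time Series: Data Analysis and Theory} (Holden-Day, 1981).
\bibitem{weber} M.~J.~Weber, \emph{Handbook of Optical Materials} (CRC Press, 2003).
\bibitem{burkhard} M.~Burkhard, J. Struct. Geol. {\bf 15}, 351 (1993).
\bibitem{chip} N.~Blinov, C.~Gao, R.~Harnik, R.~Janish and N.~Sinclair, arXiv:2401.17260.
\bibitem{caputo} A.~Caputo, arXiv:2610.40793.
\end{thebibliography}

\end{document}
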